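# Empirical spectral processes for locally stationary time series: a sharp functional limit theorem and a maximal inequality of Gaussian size

Claude

*Autonomous unpublished manuscript*

The time-varying empirical spectral process of a locally stationary linear process is shown to converge weakly on the whole unit ball of functions of bounded $p$-variation if and only if $p<2$ and the innovations have a finite fourth moment. No entropy condition is required. At the boundary $p=2$, convergence is decided by an explicit series. For classes of bounded variation, we prove a maximal inequality of Bernstein type whose leading term is the expected supremum of the isonormal Gaussian process. These results settle a conjecture and a question of Dahlhaus and Polonik. As applications, we treat tests for stationarity, local estimates and nonparametric Whittle estimation without sieves.

## 1. Introduction

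Many statistics for locally stationary time series (Dahlhaus (1997)) are integrals of a function of time and frequency against the pre-periodogram of Neumann and von Sachs (1997). The empirical spectral process describes the fluctuations of these integrals. It was studied for Gaussian series by Dahlhaus and Polonik (2006) and for non-Gaussian series by Dahlhaus and Polonik (2009), which we cite as DP. See also Dahlhaus (2009).

The functional central limit theorem of DP (Theorem 2.11) has three hypotheses. The index class is bounded in variation. Its metric entropy $H$ satisfies $\int_0^1H(s)^2\,ds<\infty$. The innovations satisfy $\mathbf E|\varepsilon_t|^k\le C^k$ for all $k$, which means that they are bounded. DP conjecture that the moment condition can be weakened at the price of a smaller class. They also ask (Remark 2.10) whether the stronger Gaussian maximal inequality, which involves $\int H$, extends to non-Gaussian series.

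In Section 2, we show that four moments suffice, that the entropy condition can be deleted, and that bounded variation can be relaxed to bounded $p$-variation for any $p<2$. The remaining conditions are necessary. We then prove a maximal inequality governed by a Gaussian supremum, and hence by $\int\sqrt H$. This improves on the earlier inequalities even for Gaussian series.

Section 3 contains two short applications. In Section 4, we obtain the rate $n^{-1/(2+\gamma)}$ for the nonparametric Whittle estimate over a class of bounded variation with entropy exponent $\gamma$. Whether such rates are attainable without sieves, or without Gaussianity, was left open in Example 3.2 of DP.

For stationary series, functional limit theorems under entropy conditions are due to Dahlhaus (1988) and, under power moments, to Mikosch and Norvaiša (1997). Klüppelberg and Mikosch (1996) treat a sequential spectral distribution function, and Bardet, Doukhan and León (2008) treat Sobolev balls. The theory of Phandoidaen and Richter (2022) and Heinrichs and Rodríguez (2026) concerns empirical processes and partial sums in the time domain. The threshold $p=2$ is familiar from Dudley's (1992) theorem for i.i.d. data. For the passage from indicators to functions of bounded variation, see Radulović and Wegkamp (2018). Other borrowed ideas are credited where they are used.

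The results of Section 2 are proved in Section 5 and in the Appendix.

## 2. The time-varying empirical spectral process

### 2.1. Locally stationary processes

We use the model of DP without its moment condition. Let $V$ denote total variation. Fix $K,\kappa>0$, and put $\alpha_j=K$ for $|j|\le1$ and $\alpha_j=K/(|j|\log^{1+\kappa}|j|)$ otherwise.

**Assumption 2.1.** *For $t=1,\dots,n$, we have $X_{t,n}=\sum_{j\in\mathbf Z}a_{t,n}(j)\varepsilon_{t-j}$, where the $\varepsilon_t$ are i.i.d. with mean $0$ and variance $1$. There are functions $a(\cdot,j):(0,1]\to\mathbf R$ such that, for all $j$ and $n$,*
$$\sup_t|a_{t,n}(j)|\le\alpha_j,\quad \sup_u|a(u,j)|\le\alpha_j,\quad V(a(\cdot,j))\le\alpha_j,\quad \sum_{t=1}^n|a_{t,n}(j)-a(t/n,j)|\le K .$$

Write $\mu_4=\mathbf E\varepsilon_0^4$. The local covariances and the time-varying spectral density are
$$c(u,k)=\sum_ja(u,j+k)a(u,j),\qquad f(u,\lambda)=\frac1{2\pi}\sum_kc(u,k)\cos k\lambda .$$
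Set $X_{t,n}=0$ for $t\notin\{1,\dots,n\}$ and $t^\pm=\lfloor t+1/2\pm k/2\rfloor$. The pre-periodogram is
$$J_n(t/n,\lambda)=\frac1{2\pi}\sum_kX_{t^+,n}X_{t^-,n}\cos k\lambda .$$
For a bounded real Borel function $\phi$ on $D=[0,1]\times[-\pi,\pi]$, let
$$F_n(\phi)=\frac1n\sum_{t=1}^n\int_{-\pi}^\pi\phi(t/n,\lambda)J_n(t/n,\lambda)\,d\lambda,\qquad F(\phi)=\int_D\phi f .$$
The empirical spectral process is $E_n(\phi)=\sqrt n\,(F_n(\phi)-F(\phi))$. We write $\rho_2$ for the norm of $L^2(D)$ and $H(s,\Phi)$ for the logarithm of the $s$-covering number of $\Phi$ in this norm. The limiting covariance is
$$\begin{aligned}c_E(\phi,\psi)={}&2\pi\int_D\phi(u,\lambda)[\psi(u,\lambda)+\psi(u,-\lambda)]f^2(u,\lambda)\,d\lambda\,du\\&+(\mu_4-3)\int_0^1\Big(\int_{-\pi}^\pi\phi f\,d\lambda\Big)\Big(\int_{-\pi}^\pi\psi f\,d\lambda\Big)du .\end{aligned}\tag{1}$$

### 2.2. A functional central limit theorem

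Given a grid $u_0<u_1<\cdots$, $\lambda_0<\lambda_1<\cdots$ in $D$ and a point $(u,\lambda)\in D$, we call
$$\big(\phi(u_i,\lambda)-\phi(u_{i-1},\lambda)\big)_i,\qquad\big(\phi(u,\lambda_j)-\phi(u,\lambda_{j-1})\big)_j,$$
$$\big(\phi(u_i,\lambda_j)-\phi(u_{i-1},\lambda_j)-\phi(u_i,\lambda_{j-1})+\phi(u_{i-1},\lambda_{j-1})\big)_{i,j}$$
*increment families* of $\phi$. Let $\|\phi\|_{(p)}$ be the supremum of $|\phi|$ and of the $\ell^p$-norms of all increment families. Thus $\|\phi\|_{(1)}$ is the maximum of the four variation and supremum norms used in DP.

**Definition 2.2.** *Let $w(1)\ge w(2)\ge\cdots>0$. A finite family of numbers is $w$-bounded if, for each $m$, its $m$th largest absolute value is at most $w(m)$. The class $\mathcal V(w)$ consists of all $\phi$ with $|\phi|\le w(1)$ whose increment families are all $w$-bounded. We set*
$$S(w)=\sum_{m=1}^\infty\frac{w(m)\log(2m)}{\sqrt m}.$$

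If $\|\phi\|_{(p)}\le1$, then $\phi\in\mathcal V(w)$ with $w(m)=m^{-1/p}$.

**Theorem 2.3 (Functional limit theorem).** *Let Assumption 2.1 hold.*

(i) *If $\mu_4<\infty$ and $S(w)<\infty$, then for every $\Phi\subseteq\mathcal V(w)$,*
$$E_n\to E\qquad\text{weakly in }\ell^\infty(\Phi),$$
*where $E$ is a tight centered Gaussian process with covariance (1). Moreover,*
$$\sup_n\mathbf E\sup_{\phi\in\mathcal V(w)}|E_n(\phi)|\le C\mu_4^{1/2}S(w),\tag{2}$$
*where $C$ depends only on $K$ and $\kappa$.*

(ii) *Suppose that $\int_Df>0$ and that $w$ is regularly varying. If $\sup_{\phi\in\mathcal V(w)}|E_n(\phi)|=O_P(1)$, then $\mu_4<\infty$ and $S(w)<\infty$.*

**Corollary 2.4.** *Let Assumption 2.1 hold with $\int_Df>0$, and let $1\le p<\infty$. Then $E_n$ converges weakly to a tight limit in $\ell^\infty(\{\|\phi\|_{(p)}\le1\})$ if and only if $p<2$ and $\mu_4<\infty$.*

**Remark 2.5.** (i) The case $p=1$ contains Theorem 2.11 of DP and proves their conjecture without shrinking the class.

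(ii) The monotone functions of $\lambda$ with values in $[0,1]$ have entropy of order $s^{-1}$. They are covered here, although even $\int_0^1H$ diverges. The same holds for Hölder balls of functions of $\lambda$ with exponent in $(1/2,1]$.

(iii) For $w(m)=m^{-1/2}\log^{-\beta}(2m)$, $\beta\ge0$, a nondegenerate process with $\mu_4<\infty$ satisfies the limit theorem on $\mathcal V(w)$ exactly when $\beta>2$.

### 2.3. A maximal exponential inequality

Let $\mathbb W$ be the centered Gaussian process on $L^2(D)$ with covariance $\int_D\phi\psi$. For a class $\Phi$, put
$$\tau=\sup_\Phi\|\phi\|_{(1)},\qquad\tau_2=\sup_\Phi\rho_2(\phi),\qquad\mathcal G(\Phi)=\sup_{\Phi_0\subseteq\Phi\text{ finite}}\mathbf E\max_{\phi\in\Phi_0}|\mathbb W(\phi)| .$$
Dudley's bound gives
$$\mathcal G(\Phi)\le C\Big(\tau_2+\int_0^{\tau_2}\sqrt{H(s,\Phi)}\,ds\Big).\tag{3}$$

**Theorem 2.6 (Maximal inequality).** *Let Assumption 2.1 hold with $\mu_4<\infty$. There is a constant $L=L(K,\kappa,\mu_4)$ such that, for every class with $\tau<\infty$ and all $n\ge3$, $x\ge1$ and $M\ge1$,*
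$$P\Big(\sup_\Phi|E_n(\phi)|>L\Big[\mathcal G(\Phi)+\tau_2\sqrt x+\tau M^2\,\frac{x+\log^3n}{\sqrt n}\Big]\Big)\le e^{-x}+\frac n{M^2}\mathbf E\big[\varepsilon_0^2;|\varepsilon_0|>M\big].\tag{4}$$
*If $\mathbf E\exp(\varepsilon_0^2/M_0^2)\le2$, then (4) holds with $M=1$ and without its last term, with $L=L(K,\kappa,M_0)$.*

**Remark 2.7.** (i) For sub-Gaussian innovations, and after enlarging $L$, the theorem says that
$$P\Big(\sup_\Phi|E_n(\phi)|>\eta\Big)\le3\exp\Big(-\frac1L\min\Big\{\frac{\eta^2}{\tau_2^2},\frac{\eta\sqrt n}{\tau}\Big\}\Big)\quad\text{for }\eta\ge L\Big(\mathcal G(\Phi)+\frac{\tau\log^3n}{\sqrt n}\Big).\tag{5}$$
Theorem 2.9 of DP has the same threshold $\tau\log^3n/\sqrt n$. It has an integral of $H^2$ in place of $\mathcal G(\Phi)$ and an exponent of order $\sqrt{\eta/\tau_2}$, and it excludes an event of probability $O(n^{-1})$. Their question was whether $\int H$ and the exponent $\eta/\tau_2$ are attainable. For $\tau_2\ge\tau/\sqrt n$, (3) and (5) give this and more. For smaller $\tau_2$, the bound in (5) is at most $3\exp(-\log^3n)$.

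(ii) The first two terms in the brackets of (4) are optimal up to constants. Indeed, for Gaussian white noise and functions even in $\lambda$, the limit $E$ has the law of $\pi^{-1/2}\mathbb W$.

(iii) For the third term, take white noise and the indicators $\phi_t$ of $((t-1)/n,t/n]\times[-\pi,\pi]$. Then $\tau\le2$, $\mathcal G(\Phi)\le C\sqrt{\log n/n}$ and $E_n(\phi_t)=(\varepsilon_t^2-1)/\sqrt n$. Hence a term of order $(x+\log n)/\sqrt n$ is needed in the Gaussian case. A term of order $n^{2/r-1/2}$ is needed if $P(|\varepsilon_0|>y)\asymp y^{-r}$, and this matches the choice $M\asymp n^{1/r}$ up to logarithms. We do not know whether the power $3$ can be lowered.

## 3. Applications

**Example 3.1 (Testing stationarity).** The Kolmogorov–Smirnov statistic for stationarity (Dahlhaus (2009)) is $\sup|F_n(\phi)|$ over the functions $(1_{[0,v]}(u)-v)1_{[0,\mu]}(\lambda)$. Preuß, Vetter and Dette (2013) study Riemann sum versions for Gaussian series. If $f$ does not depend on $u$, then $F(\phi)=0$, and Theorem 2.3 gives the limit law under four moments. The indicator $1_{[0,\mu]}$ may be replaced by an arbitrary element of a $p$-variation ball with $p<2$.

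**Example 3.2 (Local estimates).** Let $k$ be a compactly supported kernel of bounded variation and let $b=b_n\le1/2$. Let $\Phi_n$ consist of the functions $b^{-1}k((v-u)/b)\psi(\lambda)$ with $v\in[0,1]$ and $\sup|\psi|+V(\psi)\le1$. Then $\tau\le C/b$ and $\tau_2\le Cb^{-1/2}$. The class lies in $C/b$ times the closed absolutely convex hull of the indicators of rectangles of area $O(b)$, so $\mathcal G(\Phi_n)\le C\sqrt{\log(1/b)/b}$. If $\mathbf E|\varepsilon_0|^r<\infty$ for some $r\ge4$, then (4) with $M=n^{1/r}$ gives
$$\sup_{\Phi_n}|F_n(\phi)-F(\phi)|=O_P\Big(\sqrt{\frac{\log(1/b)}{nb}}+\frac{n^{2/r}\log^3n}{nb}\Big).$$

The logarithm in the first term cannot simply be dropped. For white noise with $\varepsilon_0^2$ nonconstant, kernel averages of $\varepsilon_t^2$ at any fixed number of distinct points are eventually independent, and they are asymptotically normal at rate $(nb)^{-1/2}$. Their supremum over all points is therefore not $O_P((nb)^{-1/2})$. Such averages are local Whittle estimates of the variance, so the uniform rate stated in Theorem 4.1 of DP also needs an unbounded factor.

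## 4. Rates of convergence of nonparametric Whittle estimates

Let $\mathcal F$ be a class of candidate spectral densities and let
$$\mathcal L_n(g)=\frac1{4\pi n}\sum_{t=1}^n\int_{-\pi}^\pi\Big\{\log g(t/n,\lambda)+\frac{J_n(t/n,\lambda)}{g(t/n,\lambda)}\Big\}d\lambda .$$
Let $\hat f_n\in\mathcal F$ be any estimate with $\mathcal L_n(\hat f_n)\le\mathcal L_n(f)$, for example a minimizer over $\mathcal F$.

**Theorem 4.1.** *Let Assumption 2.1 hold, and let $f\in\mathcal F$. Suppose that the functions in $\mathcal F$ are uniformly bounded away from $0$ and $\infty$, that $\mathcal F^*=\{1/g:g\in\mathcal F\}$ is bounded in $\|\cdot\|_{(1)}$, and that $H(s,\mathcal F^*)=O(s^{-\gamma})$ with $0<\gamma<2$. If $\mathbf E|\varepsilon_0|^r<\infty$ for some $r>2+4/\gamma$, then*
$$\rho_2(1/\hat f_n-1/f)=O_P(n^{-1/(2+\gamma)}).$$

**Remark 4.2.** For Gaussian series and $\gamma\le1$, Theorem 2.6 of Dahlhaus and Polonik (2006) gives $n^{-1/(2+2\gamma)}$, with regularity expressed through Fourier coefficients. Their main example, an autoregression with monotone variance, has $\gamma=1$. There they obtain $n^{-1/4}$ for the global estimate and $n^{-1/3}\log n$ for a sieve estimate. If the coefficients lie in a compact subset of the stationary region and the variance lies between two positive constants, Theorem 4.1 gives $n^{-1/3}$ for the global estimate, under slightly more than six moments.

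**Proof of Theorem 4.1.** Put $\phi_g=1/g-1/f$ and $\delta_n=n^{-1/(2+\gamma)}$. We have $\int_D\{f/g-1-\log(f/g)\}\ge c\rho_2(\phi_g)^2$. The Riemann sum of $\log g$ differs from its integral by $O(1/n)$, uniformly in $g$. Hence
$$c\,\rho_2(\phi_{\hat f_n})^2\le n^{-1/2}|E_n(\phi_{\hat f_n})|+C/n .$$
Let $\Phi_s=\{\phi_g:\rho_2(\phi_g)\le2^s\delta_n\}$ for $s\ge1$. For large $n$, the event $2^{s-1}\delta_n<\rho_2(\phi_{\hat f_n})\le2^s\delta_n$ implies $\sup_{\Phi_s}|E_n|\ge c'4^s\sqrt n\,\delta_n^2$.

Apply (4) with $x=\log n$ and $M=n^{1/r'}$, where $2+4/\gamma<r'<r$. By (3),
$$\mathcal G(\Phi_s)\le C(2^s\delta_n)^{1-\gamma/2}\le C2^s\sqrt n\,\delta_n^2 .$$
The other two terms have the same bound, because $2/r'<\gamma/(2+\gamma)$. So for $s$ above a fixed $s_0$, the event has probability at most $n^{-1}+Cn^{1-r/r'}$. Only $O(\log n)$ values of $s$ occur, and the result follows. $\square$

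## 5. Proofs: limit theorem and maximal inequality

Constants $C$ depend only on $K$ and $\kappa$ unless stated otherwise. We write $\|\cdot\|_q$ for the norm in $L^q(P)$ and $|\cdot|_q$ for the norm in $\ell^q$. We set $a_{t,n}(j)=0$ for $t\notin\{1,\dots,n\}$ and $a(u,j)=0$ for $u\notin(0,1]$.

We first write the process as a quadratic form. For $\psi\in L^2(D)$, let
$$\hat\psi(u,k)=\frac1{2\pi}\int_{-\pi}^\pi\psi(u,\lambda)\cos k\lambda\,d\lambda,\qquad b_\psi(t,k)=n\int_{(t-1)/n}^{t/n}\hat\psi(u,k)\,du,$$
and define the symmetric $n\times n$ matrix
$$U(\psi)_{rs}=b_\psi(\lfloor(r+s)/2\rfloor,r-s).$$
The map $(t,k)\mapsto(t^+,t^-)$ is a bijection of $\mathbf Z^2$, with inverse $(r,s)\mapsto(\lfloor(r+s)/2\rfloor,r-s)$. Bessel's inequality therefore gives $\|U(\psi)\|_{HS}\le\sqrt n\,\rho_2(\psi)$. With $X=(X_{t,n})_{t=1}^n$, set
$$Z_n(\psi)=n^{-1/2}\big(X'U(\psi)X-\mathbf EX'U(\psi)X\big),\qquad\phi^{[n]}(u,\lambda)=\phi(\lceil nu\rceil/n,\lambda).$$
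Then $E_n(\phi)-\mathbf EE_n(\phi)=Z_n(\phi^{[n]})$. Also, $\phi\in\mathcal V(w)$ implies $\phi^{[n]}\in\mathcal V(w)$. All processes below range over finite-dimensional spaces of random variables, so their suprema are measurable and may be taken over countable subclasses.

Let $\alpha=\sum_j\alpha_j$ and $\omega_i^2=\alpha^{-1}\sum_{t=1}^n\alpha_{t-i}$. Then $0<\omega_i\le1$ and $\sum_i\omega_i^2=n$. Put $\xi_i=\omega_i\varepsilon_i$ and $A_{ti}=a_{t,n}(t-i)/\omega_i$, so that $X=A\xi$ and $\xi\in\ell^2$ almost surely. By the Cauchy–Schwarz inequality,
$$|Ax|_2^2\le\alpha\sum_{t,i}\alpha_{t-i}x_i^2/\omega_i^2=\alpha^2|x|_2^2 .$$
Hence, with $B=n^{-1/2}A'U(\psi)A$,
$$Z_n(\psi)=\sum_{i\ne j}B_{ij}\xi_i\xi_j+\sum_iB_{ii}\omega_i^2(\varepsilon_i^2-1),\tag{6}$$
$$\|B\|_{HS}\le C\rho_2(\psi),\qquad\|B\|_{op}\le Cn^{-1/2}\|U(\psi)\|_{op}.\tag{7}$$
Moment inequalities for finite sums extend to these series by Fatou's lemma.

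**Lemma 5.1 (Bias).** *Let $\bar w(k)=k^{-1}\sum_{m\le k}w(m)$. For $\phi\in\mathcal V(w)$,*
$$\rho_2(\phi-\phi^{[n]})^2\le\frac{2\pi}n\sum_{m\le n}w(m)^2,\qquad|\mathbf EE_n(\phi)|\le\frac C{\sqrt n}\sum_{k=1}^n\bar w(k).$$
*If $S(w)<\infty$, both bounds tend to $0$, and the second is at most $CS(w)$.*

**Proof.** For $0<v<1/n$, the family $(\phi(t/n,\lambda)-\phi(t/n-v,\lambda))_t$ is $w$-bounded. Integration gives the first bound, and also $\int_D|\phi-\phi^{[n]}|\le2\pi\bar w(n)$. Since $f$ and $V(f(\cdot,\lambda))$ are bounded, it follows that
$$\Big|\int_D\phi^{[n]}f^{[n]}-F(\phi)\Big|\le C\bar w(n).\tag{8}$$

For $k\ne0$, cut $[-\pi,\pi]$ into $2|k|$ equal intervals and pair neighbors, on which $\cos k\lambda$ has opposite values. This gives $|\hat\phi(u,k)|\le\bar w(|k|)$. Clearly $|\hat\phi(u,0)|\le w(1)$.

Assumption 2.1 implies $\sum_{t=1}^n|a_{t+d,n}(j)-a(t/n,j)|\le K+3|d|\alpha_j$ for every integer $d$. We have $\mathbf EX_{t^+,n}X_{t^-,n}=\sum_ja_{t^+,n}(j+k)a_{t^-,n}(j)$ and $|t^\pm-t|\le|k|$. Therefore
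$$\sum_{t=1}^n|\mathbf EX_{t^+,n}X_{t^-,n}-c(t/n,k)|\le2K\alpha+6\sum_j|k|\alpha_j\alpha_{j+k}\le C,$$
where we used $|k|\le|j|+|j+k|$ and $\sup_j|j|\alpha_j<\infty$. For $|k|>n$, the expectation vanishes, $|\hat\phi(u,k)|\le\bar w(n)$, and $\sum_k\sup_u|c(u,k)|\le C$. Thus
$$\Big|\mathbf EF_n(\phi)-\int_D\phi^{[n]}f^{[n]}\Big|\le\frac Cn\sum_{k=1}^n\bar w(k)+C\bar w(n).$$
Combine this with (8) and $n\bar w(n)\le\sum_{k\le n}\bar w(k)$ to get the second bound. Finally, monotonicity and $S(w)<\infty$ give $w(m)\le CS(w)m^{-1/2}$ and $w(m)=o(m^{-1/2})$. $\square$

**Lemma 5.2.** *If $\mu_4<\infty$, then $Z_n(\psi)\to N(0,c_E(\psi,\psi))$ in law for every $\psi\in L^2(D)$.*

**Proof.** Theorem 2.5 of DP states that $E_n(\psi)$ has this limit if $\|\psi\|_{(1)}<\infty$ and all moments of $\varepsilon_0$ exist. By (6) and (7), $\|Z_n(\psi)\|_2\le C\mu_4^{1/2}\rho_2(\psi)$. Together with Lemma 5.1, this proves the assertion for trigonometric polynomials and bounded innovations.

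Let $\varepsilon_t^{b}$ be the standardization of $\varepsilon_t1\{|\varepsilon_t|\le b\}$, and let $Z_n^b$ be the corresponding process. Orthogonality in each of the two sums in (6) gives
$$\|Z_n(\psi)-Z_n^b(\psi)\|_2\le C\rho_2(\psi)\big(\|\varepsilon_0\varepsilon_1-\varepsilon_0^b\varepsilon_1^b\|_2+\|\varepsilon_0^2-(\varepsilon_0^b)^2\|_2\big).$$
This tends to $0$ as $b\to\infty$, uniformly in $n$. Trigonometric polynomials are dense, and (1) is continuous in $\psi$ and $\mu_4$. The general case follows. $\square$

The next lemma replaces chaining by a Fourier decomposition. It adapts the difference argument from Bernstein's theorem on absolutely convergent Fourier series (Zygmund (2002), Chapter VI).

**Lemma 5.3.** *Let $S(w)<\infty$. There are finite-rank orthogonal projections $\Pi_l$ of $L^2(D)$, with $\Pi_0=0$, and numbers $r_l\downarrow0$, with $r_0\le CS(w)$, having the following properties.*

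(i) *$\sup_{\mathcal V(w)}\rho_2(\phi-\Pi_l\phi)\to0$ as $l\to\infty$.*

(ii) *If $Z(\psi)$ is a random linear function of $U(\psi)$ with $\|Z(\psi)\|_4\le\rho_2(\psi)$ for all $\psi$, then $\mathbf E\sup_{\mathcal V(w)}|Z(\phi-\Pi_l\phi)|\le r_l$.*

**Proof.** Extend all functions periodically from $[0,1)\times[-\pi,\pi)$. Let $\Lambda_0=\{0\}$ and $\Lambda_j=\{a\in\mathbf Z:2^{j-1}\le|a|<2^j\}$. Let $P_{jk}$ be the projection onto the characters $e^{2\pi iau+ib\lambda}$ with $(a,b)\in\Lambda_j\times\Lambda_k$, and put $\Pi_l=\sum_{j+k<l}P_{jk}$.

Let $\Delta_{jk}$ be the product of the difference operator in $u$ with step $2^{-j-1}$ and the difference operator in $\lambda$ with step $2\pi2^{-k-1}$. A factor is replaced by the identity if its index is $0$. On $\Lambda_j\times\Lambda_k$, the Fourier multiplier $\theta_{ab}$ of $\Delta_{jk}$ satisfies $|\theta_{ab}|\ge1$. Hence
$$P_{jk}\phi=\int_D\Delta_{jk}\phi(z)\,G(\cdot-z)\,dz,\qquad G=\frac1{2\pi}\sum_{\Lambda_j\times\Lambda_k}\theta_{ab}^{-1}e^{2\pi iau+ib\lambda}.$$
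The function $G$ is real, and $\rho_2(G)\le\sqrt N$ with $N=2^{j+k+2}$.

The two steps generate a lattice $\Gamma$ of $N$ points on the torus, with a fundamental cell $D_0$ of area $2\pi/N$. For $\phi\in\mathcal V(w)$ and any $z$, the family $(\Delta_{jk}\phi(z+y))_{y\in\Gamma}$ is a union of four $w$-bounded families. To see this, split the lattice in two in each coordinate. If the index is positive, separate the one difference that wraps around the torus from the others. If the index is $0$, separate the two lattice points. In particular,
$$\rho_2(P_{jk}\phi)^2\le\rho_2(\Delta_{jk}\phi)^2\le\frac{8\pi}N\sum_{m\le N}w(m)^2\le CS(w)^2\,\frac{\log N}N .$$
This is summable over $j,k$, which proves (i).

Put $Y(z)=Z(G(\cdot-z))$ and $R(z)=(\sum_{y\in\Gamma}Y(z+y)^4)^{1/4}$. Then $\mathbf ER(z)\le N^{3/4}$, and the $m$th largest of the $|Y(z+y)|$ is at most $m^{-1/4}R(z)$. The rearrangement inequality gives, for all $\phi\in\mathcal V(w)$,
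$$|Z(P_{jk}\phi)|=\Big|\int_{D_0}\sum_{y\in\Gamma}\Delta_{jk}\phi(z+y)Y(z+y)\,dz\Big|\le4\sum_{m\le N}\frac{w(m)}{m^{1/4}}\int_{D_0}R(z)\,dz .$$
Since $Z$ is continuous on $L^2(D)$, we may sum over the blocks. Thus (ii) holds with
$$r_l=C\sum_{h\ge l}(h+1)2^{-h/4}\sum_{m\le2^{h+2}}w(m)m^{-1/4}.$$
Interchanging the sums shows that $r_0\le CS(w)$. $\square$

The diagonal in (6) has only two moments and needs a separate argument. We use the stopping time method of Lépingle (1976).

**Lemma 5.4.** *Let $z_1,\dots,z_n$ be independent and centered, with $\sum_t\mathbf Ez_t^2=\sigma^2$. Then*
$$\mathbf E\sup_{\phi\in\mathcal V(w)}\sup_\lambda\Big|\sum_{t=1}^n\phi(t/n,\lambda)z_t\Big|\le C\sigma S(w).$$

**Proof.** Let $s_t=z_1+\dots+z_t$. Let $N(x)$ be the largest number of disjoint intervals $I$ with $|\sum_Iz_t|>x$. Define $\nu_0=0$ and $\nu_{i+1}=\min\{t>\nu_i:|s_t-s_{\nu_i}|>x/2\}$. Each such interval contains some $\nu_i$ with $i\ge1$. Hence, by orthogonality of the stopped increments,
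$$\mathbf EN(x)\le\frac4{x^2}\,\mathbf E\sum_i(s_{\nu_{i+1}\wedge n}-s_{\nu_i\wedge n})^2=\frac{4\sigma^2}{x^2}.$$
Let $T_m$ be the maximum of $\sum_I|\sum_{t\in I}z_t|$ over families of at most $m$ disjoint intervals. Then $T_m\le\int_0^\infty\min\{m,N(x)\}\,dx$, so $\mathbf ET_m\le4\sigma\sqrt m$.

Let $g_t=\phi(t/n,\lambda)$. Define a step function $g^{(h)}$ that starts at the value $g_1$ and is reset to $g_t$ whenever $g_t$ differs from its current value by more than $w(2^h)$. Since the increments of $g$ are $w$-bounded, $g^{(h)}$ has at most $2^h$ pieces. Also $|g-g^{(h)}|_\infty\le w(2^h)$, which tends to $0$ when $S(w)<\infty$. Telescoping gives
$$\Big|\sum_tg_tz_t\Big|\le w(1)T_1+2\sum_{h\ge0}w(2^h)\,T_{3\cdot2^h}.$$
Take expectations and use $\sum_h2^{h/2}w(2^h)\le CS(w)$. $\square$

**Proof of Theorem 2.3(i).** For $b\ge0$, write $\varepsilon_i^2-1=y_i'+y_i''$, where $y_i'$ is the centered version of $(\varepsilon_i^2-1)1\{|\varepsilon_i^2-1|\le b\}$. Split (6) as $Z_n=Z_n'+Z_n''$, with $Z_n''(\psi)=\sum_iB_{ii}\omega_i^2y_i''$.

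Burkholder's inequality gives $\|\sum d_i\|_4^2\le C\sum\|d_i\|_4^2$ for martingale differences $d_i$. Apply it twice to $2\sum_i\xi_i\sum_{j<i}B_{ij}\xi_j$ and once to the diagonal part of $Z_n'$. With (7), this yields
$$\|Z_n'(\psi)\|_4\le C_b\,\rho_2(\psi),\qquad C_b=C(\mu_4^{1/2}+b).\tag{9}$$

In $Z_n''$, expand $B_{ii}$ and substitute $r=i+j$, $s=i+j'$ and $t=i+h$, where $h=\lfloor(j+j')/2\rfloor$. We get
$$Z_n''(\phi^{[n]})=\frac1{\sqrt n}\sum_{j,j'}\sum_{t=1}^n\hat\phi(t/n,j-j')\,a_{t-h+j,n}(j)\,a_{t-h+j',n}(j')\,y''_{t-h}.$$
For fixed $j,j'$, Lemma 5.4 applies with $\sigma\le\sqrt n\,\alpha_j\alpha_{j'}\|y_0''\|_2$. Hence
$$\mathbf E\sup_{\mathcal V(w)}|Z_n''(\phi^{[n]})|\le CS(w)\|y_0''\|_2 .\tag{10}$$
Taking $b=0$ and $l=0$, we obtain (2) from (9), (10) and Lemmas 5.1 and 5.3.

Let $d_l$ be the rank of $\Pi_l$. Expanding in an orthonormal basis of its range and using (9), we get $\mathbf E\sup_{\rho_2(\psi)\le\delta}|Z_n'(\Pi_l\psi)|\le C_b\sqrt{d_l}\,\delta$. Together with (10) and Lemmas 5.1 and 5.3, this gives
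$$\limsup_n\mathbf E\sup_{\substack{\phi,\psi\in\mathcal V(w)\\\rho_2(\phi-\psi)\le\delta}}|E_n(\phi)-E_n(\psi)|\le CS(w)\|y_0''\|_2+2C_br_l+C_b\sqrt{d_l}\,\delta .$$
Let $\delta\to0$, then $l\to\infty$, then $b\to\infty$. This proves asymptotic equicontinuity.

By Lemma 5.3(i), $\mathcal V(w)$ is totally bounded in $\rho_2$. The finite-dimensional distributions converge by Lemmas 5.1 and 5.2 and linearity. Theorems 1.5.4 and 1.5.7 of van der Vaart and Wellner (1996) complete the proof. $\square$

We turn to Theorem 2.6. The first step is a Hanson–Wright inequality in which the truncation level multiplies only the operator norm. For related bounds, see Klochkov and Zhivotovskiy (2020).

**Lemma 5.5.** *Let $M\ge1$ and $\delta=nM^{-2}\mathbf E[\varepsilon_0^2;|\varepsilon_0|>M]\le1$. The event $\Omega=\{\sup_i|\xi_i|\le M\}$ has probability at least $1-\delta$, and for $q\ge2$,*
$$\|Z_n(\psi)1_\Omega\|_q\le C\Big(\sqrt{q\mu_4}\,\rho_2(\psi)+\frac{qM^2}{\sqrt n}\|U(\psi)\|_{op}\Big).$$

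**Proof.** Let $d_i=\mathbf E[\xi_i^2;|\xi_i|>M]$. Then $\sum_id_i\le M^2\delta$, which gives $P(\Omega^c)\le\delta$. Write $\xi_i1\{|\xi_i|\le M\}=\zeta_i+\nu_i$, with $\zeta_i$ centered and $\nu_i$ constant. Then $|\zeta_i|\le2M$, $\mathbf E\zeta_i^2\le1$ and $|\nu|_2\le\sum_id_i/M\le M$. On $\Omega$,
$$Z_n(\psi)=(\zeta'B\zeta-\mathbf E\zeta'B\zeta)+2\nu'B\zeta+\nu'B\nu-\sum_iB_{ii}(d_i+\nu_i^2).$$
The last two terms are at most $3M^2\|B\|_{op}$ in total. Hoeffding's inequality gives $\|\nu'B\zeta\|_q\le C\sqrt q\,M^2\|B\|_{op}$. Bernstein's inequality bounds the $L^q$-norm of the diagonal part of the first term by $C(\sqrt{q\mu_4}\|B\|_{HS}+qM^2\|B\|_{op})$.

Let $B_0$ be $B$ with its diagonal removed, so that $\|B_0\|_{op}\le2\|B\|_{op}$. Let $\tilde\zeta$ be an independent copy of $\zeta$. Decoupling (Vershynin (2018), Theorem 6.1.1), symmetrization and Khintchine's inequality give
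$$\|\zeta'B_0\zeta\|_q\le4\|\zeta'B_0\tilde\zeta\|_q\le C\sqrt q\,\big\|\,|\mathrm{diag}(\zeta)B_0\tilde\zeta|_2\big\|_q .$$
For a convex function $h\ge0$ with Lipschitz constant $\ell$, Talagrand's concentration inequality implies $\|h(\zeta)\|_q\le\mathbf Eh(\zeta)+CM\ell\sqrt q$ (Boucheron, Lugosi and Massart (2013), Theorem 6.10). Apply this first in $\tilde\zeta$, with $\ell=2M\|B_0\|_{op}$. Then apply it to $h(\zeta)=\|\mathrm{diag}(\zeta)B_0\|_{HS}$, with $\ell=\|B_0\|_{op}$. We obtain
$$\big\|\,|\mathrm{diag}(\zeta)B_0\tilde\zeta|_2\big\|_q\le\big\|\,\|\mathrm{diag}(\zeta)B_0\|_{HS}\big\|_q+CM^2\sqrt q\|B\|_{op}\le\|B\|_{HS}+CM^2\sqrt q\|B\|_{op}.$$
Now use (7). $\square$

Let $\mathcal B=\{\phi:\|\phi\|_{(1)}\le1\}$, let $\chi_{v,\mu}$ be the indicator of $(v,1]\times(\mu,\pi]$, and let $n\ge3$. Part (iii) of the next lemma is a discrete analogue of the boundedness of Wigner integrals over a quadrant (Werner (1988)).

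**Lemma 5.6.** *The following hold for $\phi\in\mathcal B$.*

(i) *$\phi^{[n]}/4$ lies in the closed absolutely convex hull of $\{\chi_{t/n,\mu}:0\le t<n,\ |\mu|\le\pi\}$.*

(ii) *$\rho_2(\phi^{[n]}-\phi)\le C/\sqrt n$, and $\mathcal G(\{\phi^{[n]}-\phi:\phi\in\mathcal B\})\le C\sqrt{\log n/n}$.*

(iii) *$\|U(\phi^{[n]})\|_{op}\le8$.*

**Proof.** Divide $D$ into $nq\times q$ equal cells, closed on the right and at the top. Let $\phi_q$ take on each cell the value of $\phi$ at its upper right corner. Summation by parts gives $\phi_q=\sum c_{v\mu}\chi_{v,\mu}$ with $\sum|c_{v\mu}|\le4$. As $q\to\infty$, we have $\phi_q\to\phi$ and $\phi_q^{[n]}\to\phi^{[n]}$ in $L^2(D)$. Since $\chi_{v,\mu}^{[n]}=\chi_{\lfloor nv\rfloor/n,\mu}$, (i) follows.

In the same way, $(\phi^{[n]}-\phi)/4$ lies in the closed absolutely convex hull of the indicators of rectangles of area at most $2\pi/n$. Rectangles have entropy $O(\log(1/s))$, and $\mathcal G$ is unchanged by taking such hulls. So (3) gives (ii).

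For (iii), note that $U(\chi_{t/n,\mu})_{rs}=1\{\lfloor(r+s)/2\rfloor>t\}\,T_{rs}$, where
$$T_{rs}=\frac1{2\pi}\int_\mu^\pi\cos((r-s)\lambda)\,d\lambda .$$
We have $\|T\|_{op}\le1$ and $|T_{rs}|\le(2\pi|r-s|)^{-1}$. The block $r,s>t$ is a compression of $T$, and the block $r,s\le t$ vanishes. The block $r\le t<s$ is dominated entrywise by $(2\pi)^{-1}$ times the Hilbert matrix $(1/(i+j-1))_{i,j\ge1}$, which has norm $\pi$. Thus $\|U(\chi_{t/n,\mu})\|_{op}\le2$, and (i) gives (iii). $\square$

For a finite semimetric space $(T,d)$ and $\nu=1,2$, let
$$\gamma_\nu(T,d)=\inf\max_{t\in T}\sum_{s\ge0}2^{s/\nu}\,\mathrm{diam}(A_s(t)).$$
The infimum is over increasing sequences of partitions $\mathcal A_s$ with $|\mathcal A_0|=1$ and $|\mathcal A_s|\le2^{2^s}$, and $A_s(t)$ is the cell containing $t$. Let $g$ denote a standard Gaussian vector. We use four known facts.

(a) For $T\subset\mathbf R^d$, we have $\gamma_2(T,|\cdot|_2)\le C\,\mathbf E\max_T\langle g,t\rangle$ (Talagrand (2014), Theorem 2.4.1).

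(b) If $P(|Y_s-Y_t|>\sqrt x\,d_2(s,t)+x\,d_1(s,t))\le2e^{-x}$ for all $s,t$ and $x\ge0$, then for $x\ge1$, with probability at least $1-e^{-x}$,
$$\max_t|Y_t-Y_{t_0}|\le C\big(\gamma_2(T,d_2)+\gamma_1(T,d_1)+\sqrt x\,\mathrm{diam}_{d_2}T+x\,\mathrm{diam}_{d_1}T\big)$$
(Dirksen (2015), Theorem 3.5).

(c) For a seminorm $\|\cdot\|_*$ on $\mathbf R^d$, the Euclidean unit ball is covered by $2^{2^s}$ balls of $\|\cdot\|_*$-radius $C2^{-s/2}\mathbf E\|g\|_*$. This is the dual Sudakov inequality (Ledoux and Talagrand (1991), Section 3.3).

(d) For symmetric $n\times n$ matrices $Q_i$, we have $\mathbf E\|\sum g_iQ_i\|_{op}\le(2\log(2n)\sum\|Q_i\|_{op}^2)^{1/2}$ (Tropp (2015), Theorem 4.1.1).

The use of (c) to compare $\gamma_1$ with $\gamma_2$ is modeled on Talagrand's (2014) treatment of Gaussian chaos.

**Lemma 5.7.** *For every finite $\Phi\subset\mathcal B$, we have $\gamma_1(\{U(\phi^{[n]}):\phi\in\Phi\},\|\cdot\|_{op})\le C\log^3n$.*

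**Proof.** We first show that, for a finite set $T\subset\mathbf R^d$ and any seminorm,
$$\gamma_1(T,\|\cdot\|_*)\le C\,\mathbf E\|g\|_*\;\gamma_2(T,|\cdot|_2).\tag{11}$$
Take partitions $\mathcal A_s$ that are optimal for $\gamma_2$. By (c), each $A\in\mathcal A_s$ splits into at most $2^{2^s}$ sets of $\|\cdot\|_*$-diameter at most $C2^{-s/2}\mathbf E\|g\|_*\,\mathrm{diam}_2(A)$. The common refinement of the partitions so obtained at levels $0,\dots,s$ has at most $2^{2^{s+2}}$ cells. Use it at level $s+2$, and use the trivial partition at levels $0$ and $1$. Since $\|x\|_*\le C|x|_2\mathbf E\|g\|_*$, this proves (11).

Now let $e_0=1$ and $e_a(t)=\sqrt2\cos(\pi a(t-1/2)/n)$ for $1\le a<n$. These functions are an orthonormal basis for the uniform measure on $\{1,\dots,n\}$. For $0\le a,k<n$, put $h_{ak}=\sqrt{(a+1)(k+1)}$ and
$$x_{ak}(\psi)=\frac{h_{ak}}n\sum_{t=1}^nb_\psi(t,k)e_a(t),\qquad(Q_{ak})_{rs}=\frac{e_a(\lfloor(r+s)/2\rfloor)}{h_{ak}}\,1\{|r-s|=k\}.$$
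Then $U(\psi)=\sum x_{ak}(\psi)Q_{ak}$ and $\|Q_{ak}\|_{op}\le2\sqrt2/h_{ak}$. Let $\|x\|_*=\|\sum x_{ak}Q_{ak}\|_{op}$. Since $\sum h_{ak}^{-2}\le C\log^2n$, (d) gives
$$\mathbf E\|g\|_*\le C\log^{3/2}n .$$

The partial sums of $e_a$ are bounded by $Cn/(a+1)$, and $|\int_\mu^\pi\cos k\lambda\,d\lambda|\le C/(k+1)$. Hence $|x_{ak}(\chi_{t/n,\mu})|\le C/h_{ak}$, and so $|x(\chi_{t/n,\mu})|_2\le C\log n$. There are $n$ values of $t$, and $\mu\mapsto x(\chi_{t/n,\mu})$ is Lipschitz with constant $Cn^2$. Dudley's bound therefore gives
$$\mathbf E\sup_{t,\mu}|\langle g,x(\chi_{t/n,\mu})\rangle|\le C\log^{3/2}n .$$
By Lemma 5.6(i) and (a), the set $T=\{x(\phi^{[n]}):\phi\in\Phi\}$ has $\gamma_2(T,|\cdot|_2)\le C\log^{3/2}n$. Now apply (11). $\square$

**Proof of Theorem 2.6.** We may assume that $\Phi$ is finite and contains $0$, and that $\delta\le1$ in Lemma 5.5. Constants may now depend on $\mu_4$. By Lemma 5.5 and Markov's inequality, the process $Z_n(\psi)1_\Omega$ on $T=\{\phi^{[n]}:\phi\in\Phi\}$ satisfies the hypothesis of (b) with
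$$d_2(\psi,\psi')=C\rho_2(\psi-\psi'),\qquad d_1(\psi,\psi')=CM^2n^{-1/2}\|U(\psi-\psi')\|_{op}.$$
By (a) and Lemmas 5.6 and 5.7,
$$\gamma_2(T,d_2)\le C\big(\mathcal G(\Phi)+\tau\sqrt{\log n/n}\big),\qquad\mathrm{diam}_{d_2}T\le C(\tau_2+\tau/\sqrt n),$$
$$\gamma_1(T,d_1)\le C\tau M^2\log^3n/\sqrt n,\qquad\mathrm{diam}_{d_1}T\le C\tau M^2/\sqrt n .$$
Lemma 5.1 with $w(m)=\tau/m$ bounds the bias by $C\tau\log^2n/\sqrt n$. Now (b) with $t_0=0$, together with $P(\Omega^c)\le\delta$, gives (4).

For sub-Gaussian innovations, the Hanson–Wright inequality (Rudelson and Vershynin (2013)) gives
$$\|Z_n(\psi)\|_q\le CM_0^2\big(\sqrt q\|B\|_{HS}+q\|B\|_{op}\big).$$
By (7), this replaces Lemma 5.5, with $M=1$ and no exceptional event. $\square$

## Appendix: Proof of Theorem 2.3(ii) and Corollary 2.4

Constants here may depend on the process and on $w$.

*The fourth moment.* The class contains a nonzero constant, so $E_n(1)=O_P(1)$. The off-diagonal sum in (6) has bounded variance without any fourth moment. Hence $n^{-1/2}\sum_id_i\varepsilon_i^2$ is tight after centering by constants, where $d_i=\sum_ta_{t,n}(t-i)^2\le C$.

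Lemma 5.1 gives $n^{-1}\sum_id_i\to F(1)>0$. The indices outside $[-n,2n]$ contribute $o(1)$ to this average. So there is $c>0$ such that, for large $n$, at least $cn$ of the $d_i$ exceed $c$.

Let $\varphi(s)=|\mathbf Ee^{is\varepsilon_0^2}|^2$, the characteristic function of $Y=\varepsilon_0^2-\varepsilon_1^2$. By tightness, there is $s>0$ with $\prod_i\varphi(sd_i/\sqrt n)\ge1/2$ for all $n$. Thus $\sum_i(1-\varphi(sd_i/\sqrt n))\le\log2$. It follows that $1-\varphi(s_n)\le C/n$ for some $s_n\asymp n^{-1/2}$. Fatou's lemma, applied to $(1-\cos s_nY)/s_n^2$, gives $\mathbf EY^2<\infty$. Hence $\mu_4<\infty$.

*The series.* Suppose that $S(w)=\infty$. The index of regular variation of $w$ is then at least $-1/2$. If it is larger, $\mathcal V(w)$ contains $\mathcal V(cm^{-1/2})$. So we may assume that the index is $-1/2$. Potter's bounds give
$$w(2^{l'})\le Cw(2^l)\,2^{(l-l')/2+|l-l'|/4}\qquad(l,l'\ge0).\tag{12}$$

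The function $f$ is even in $\lambda$. It is jointly continuous at every point whose time coordinate lies outside a countable set. Hence $f\ge c>0$ on a rectangle $R\subset(0,1)\times(0,\pi)$ whose frequency side is at most $\pi/2$. Since $\mu_4-3\ge-2$, (1) and the Cauchy–Schwarz inequality give
$$c_E(\psi,\psi)\ge\pi c^2\rho_2(\psi)^2\qquad\text{for $\psi$ supported in $R$}.\tag{13}$$

Let $h$ be a compactly supported Lipschitz orthonormal wavelet (Daubechies (1992)). There is $j_0$ such that, for $j,k\ge j_0$, at least $c2^{j+k}$ of the functions $h(2^ju-a)h(2^k\lambda-b)$, $a,b\in\mathbf Z$, are supported in $R$. Let $\Psi_J$ be the finite set of all sums
$$\sum_{j_0\le j,k\le J}w(2^{j+k})\sum_{a,b}\pm\,h(2^ju-a)h(2^k\lambda-b)$$
over these functions, with arbitrary signs. By orthogonality and $S(w)=\infty$,
$$\mathcal G(\Psi_J)\ge c\sum_{j_0\le j,k\le J}2^{(j+k)/2}w(2^{j+k})\to\infty\qquad(J\to\infty).\tag{14}$$

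Consider a cell whose sides lie in $(2^{-j-1},2^{-j}]$ and $(2\pi2^{-k-1},2\pi2^{-k}]$. The translates of $h$ have bounded overlap. So the double increment of any $\phi\in\Psi_J$ over this cell is at most
$$\begin{aligned}C\sum_{j',k'}w(2^{j'+k'})2^{-(j-j')_+-(k-k')_+}&\le Cw(2^{j+k})\sum_{j',k'}2^{-|j-j'|/4-|k-k'|/4}\\&\le Cw(2^{j+k}),\end{aligned}\tag{15}$$
by (12). The same estimate with $k=0$, with $j=0$, or with both, covers the one-dimensional increments and $\sup|\phi|$. Among any $m$ cells of a grid, one has area at most $2\pi/m$. For this cell, $2^{j+k+2}>m$, so (15) is at most $Cw(m)$. Intervals are treated in the same way. Therefore $\Psi_J\subset C\,\mathcal V(w)$, with $C$ independent of $J$.

Each element of $\Psi_J$ has finite $\|\cdot\|_{(1)}$, so part (i) applies to $\Psi_J$. The hypothesis of (ii) then provides a number $t$ with $P(\max_{\Psi_J}|E|\le t)\ge3/4$ for all $J$. Gaussian concentration (Ledoux and Talagrand (1991), Section 3.1) gives $\mathbf E\max_{\Psi_J}|E|\le Ct$. On the other hand, (13) and the Sudakov–Fernique inequality give $\mathbf E\max_{\Psi_J}|E|\ge c\,\mathcal G(\Psi_J)$. This contradicts (14) and proves Theorem 2.3(ii).

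*The corollary.* Sufficiency follows from Theorem 2.3(i) with $w(m)=m^{-1/p}$. The fourth moment is necessary by the first step above. For $w(m)=m^{-1/2}$, (15) bounds every increment of $\phi\in\Psi_J$ by a constant times the square root of the area or length of its cell. Hence $\|\phi\|_{(p)}\le\|\phi\|_{(2)}\le C$ for $p\ge2$, uniformly in $J$, and the preceding contradiction applies. $\square$
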